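\documentclass[aps,prd,onecolumn,showpacs]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\M}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title{Casimir energy of prescribed shape in compact static hyperbolic universes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which patterns the Casimir energy density of a massive scalar field can form in a compact static hyperbolic universe. Up to a positive factor, the densities on the finite regular covers of any closed orientable hyperbolic 3-manifold approximate a given smooth function if and only if its mean is not positive. In particular, the density can be homogeneous to any relative accuracy, dominated by any chosen multipole, or positive on nearly all of space.
\end{abstract}
\pacs{04.62.+v, 98.80.Jk}
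\maketitle

\section{Introduction}

The gravitational field equations are local. A homogeneous and isotropic universe of negative curvature may therefore have any closed quotient $\M=H^3/\Gamma$ as its spatial section. A quantum field distinguishes these quotients, because its ground state acquires a Casimir energy density $\rho_C$. Since $\M$ has no continuous isometries, $\rho_C$ is a function of position.

This energy matters in several settings. Chaotic mixing in a compact hyperbolic space has been proposed as a way to homogenize the universe before inflation \cite{css}, and Casimir energy can interfere with that mechanism \cite{mcinnes}. It also enters hyperbolic compactifications of M-theory \cite{dst}. For flat compactifications, the anisotropy that it transmits to the metric has recently been studied in \cite{negro}.

The integral of $\rho_C$ over $\M$ is well understood. The Selberg trace formula expresses it as a sum over closed geodesics, and it is negative for an untwisted scalar field \cite{gb,bcvz}.

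Much less is known about the shape of $\rho_C$. M\"uller, Fagundes and Opher computed it numerically for a conformally coupled massive field, first on the Weeks manifold \cite{mfo1} and then also on the Thurston, Best and Seifert--Weber manifolds \cite{mfo2}. On a sphere inside each fundamental polyhedron they found a pattern of low multipoles, with an amplitude that fell as the volume grew. We know of no earlier result that describes the possible shapes in general.

Here we show that the sign of the total energy is the only constraint on the shape that survives passage to covers. Fix any closed orientable $\M$, for example one of the four above. The Casimir density of a finite regular cover of $\M$ is invariant under the covering group, so it is a function on $\M$. We prove that the positive multiples of these functions are dense, in the $C^\infty$ topology, in the set of all $f$ with $\int_\M f\le0$. This holds for every mass that admits a ground state and for every curvature coupling $\xi\neq1/4$.

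The method is to build a cover whose shortest loops are chosen in advance. One closed geodesic produces the desired fluctuation, and a large equidistributed family of them produces a uniform negative background. The device of killing high powers of group elements and then passing to a finite quotient comes from the work of Wise and Agol \cite{wise,agol}, and we use the quantitative criterion of Futer and Wise \cite{fw}. Covers have also been used to prescribe Laplace eigenvalues approximately \cite{mukherjee}.

Section II sets up the field on $R\times H^3$. Section III gives the image sum for $\rho_C$ and the contribution of a single closed geodesic. The theorem is stated and proved in Section IV, and Section V contains the conclusions. (We set $c=\hbar=1$ and take the radius of curvature $a$ as the unit of length.)

\section{The Scalar Field in the Static Universe $R\times H^3$}

The metric is $ds^2=-dt^2+dl^2$, where $dl^2$ has sectional curvature $-1$. The scalar curvature is $-6$ and $G_{00}=-3$. As in \cite{mfo2}, back reaction is neglected. A field of mass $m$ and coupling $\xi$ obeys
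\begin{equation}
\ddot\phi=\Delta\phi-(m^2-6\xi)\phi .
\end{equation}
We put
\begin{equation}
\mu^2=m^2+1-6\xi,\qquad s=1+\mu,\qquad \kappa=\tfrac14-\xi .
\end{equation}
On a closed manifold the constant mode has squared frequency $\mu^2-1$. A ground state therefore exists exactly when $\mu>1$, that is $s>2$, and we assume this throughout. The parameters of \cite{mfo2} are $\xi=1/6$ and $ma=4$, so that $\mu=4$ and $\kappa=1/12$.

The energy density is
\begin{equation}
T_{00}=\tfrac12\left(\dot\phi^2+|\nabla\phi|^2+m^2\phi^2\right)-\xi(3+\Delta)\phi^2
=\tfrac12\left(\dot\phi^2-\phi\ddot\phi\right)+\kappa\,\Delta\phi^2 .
\label{T00}
\end{equation}
The second form follows from $|\nabla\phi|^2=\frac12\Delta\phi^2-\phi\Delta\phi$ and the field equation.

At imaginary time separation $\tau$ and spatial distance $d$, the heat kernel of $H^3$ gives the two-point function
\begin{equation}
W(\tau,d)=\frac{d}{\sinh d}\int_0^\infty\frac{e^{-\mu^2t-(\tau^2+d^2)/4t}}{(4\pi t)^2}\,dt
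=\frac{\mu}{4\pi^2}\,\frac{d}{\sinh d}\,\frac{K_1\!\left(\mu\sqrt{\tau^2+d^2}\right)}{\sqrt{\tau^2+d^2}} .
\end{equation}
For $\xi=1/6$ this is half the Hadamard function of \cite{mfo2}, continued to imaginary time. We need $W$ and $-\partial_\tau^2W$ at $\tau=0$. As functions of $u=\cosh d$ they are the positive functions
\begin{equation}
B(u)=\frac{\mu K_1(\mu d)}{4\pi^2\sinh d},\qquad
A(u)=\frac{\mu^2K_2(\mu d)}{4\pi^2 d\sinh d}.
\end{equation}
With $c_\mu=\sqrt\mu\,(2\pi)^{-3/2}$, the Bessel asymptotics give, as $u\to\infty$,
\begin{equation}
B(u)=\frac{c_\mu(2u)^{-s}}{(\ln2u)^{1/2}}\left[1+O\!\left(\frac1{\ln u}\right)\right],\qquad
A(u)=\frac{\mu c_\mu(2u)^{-s}}{(\ln2u)^{3/2}}\left[1+O\!\left(\frac1{\ln u}\right)\right].
\label{asym}
\end{equation}
These expansions hold in a complex sector, so $u\,\partial_u$ may be applied to them any number of times.

\section{The Image Sum and the Casimir Energy Density in $R\times\M$}

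Let $\Gamma\subset PSL(2,C)$ be discrete, torsion free and cocompact, and let $V$ be the volume of $\M$. Fix $o\in H^3$ and write
\[
|\gamma|=d(o,\gamma o),\qquad u_\gamma(x)=\cosh d(x,\gamma x).
\]
The translation length of $\gamma$ is $\ell(\gamma)$. The systole of a manifold is the length of its shortest closed geodesic. We identify oriented primitive closed geodesics with primitive conjugacy classes, and with periodic orbits in the unit tangent bundle $T^1\M$.

The norm of $C^j(\M)$ is $\|\cdot\|_j$. Error terms for functions of $x$ hold in every such norm. Constants may depend on $\M$, $\mu$, $\xi$ and $j$.

\subsection{The density on a cover}

Let $\Gamma'$ be a normal subgroup of finite index in $\Gamma$, so that $\M'=H^3/\Gamma'$ is a finite regular cover of $\M$. Its two-point function is the sum of $W$ over the images under $\Gamma'$. We drop the direct path, as in \cite{mfo2}; after renormalization it contributes only a constant that is independent of the topology. Equation (\ref{T00}) then gives
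\begin{equation}
\rho_C^{\M'}=\sum_{\gamma\in\Gamma'\setminus\{1\}}\rho_\gamma,\qquad
\rho_\gamma=-A(u_\gamma)+\kappa\,\Delta\left[B(u_\gamma)\right].
\label{rho}
\end{equation}

In the hyperboloid model $u_\gamma$ is the quadratic form $-x\cdot\gamma x$. In a Lorentz frame centered at $x$, every entry of the matrix $\gamma$ is bounded by $u_\gamma(x)$. Hence $|\nabla^ju_\gamma|\le C_ju_\gamma$. By (\ref{asym}), on a fixed fundamental polyhedron of $\Gamma$,
\begin{equation}
|\nabla^j\rho_\gamma|\le C_je^{-s|\gamma|}.
\label{decay}
\end{equation}
There are $O(e^{2t})$ elements with $|\gamma|\le t$, and $s>2$, so (\ref{rho}) converges with all derivatives.

Since $\Gamma'$ is normal, the sums of $A(u_\gamma)$ and of $B(u_\gamma)$ are $\Gamma$-invariant. Thus $\rho_C^{\M'}$ is a function on $\M$. The Laplacian term integrates to zero, and we recover the known sign \cite{bcvz}:
\begin{equation}
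\int_\M\rho_C^{\M'}<0 .
\label{negative}
\end{equation}

\subsection{The contribution of a long loop}

Let $\gamma$ have rotation angle $\theta$. Let $b$ be the distance from $x$ to its axis, and put $y_\gamma(x)=\cosh^2b$. Then
\begin{equation}
u_\gamma=\cos\theta+\left(\cosh\ell(\gamma)-\cos\theta\right)y_\gamma .
\label{disp}
\end{equation}
In Fermi coordinates $(b,t)$ about the axis, the functions $e^{\pm t}\cosh b$ are Minkowski products of $x$ with two null vectors. Their product is $y_\gamma$, so $|\nabla^jy_\gamma|\le C_jy_\gamma$.

We call a family of functions $\beta$ on $[1,\infty)$ \emph{bounded} if $|(y\partial_y)^j\beta|\le C_jy^{-s}$ for every $j$, uniformly over the family. For large $L$ define
\[
A_L=A(e^L/2),\quad B_L=B(e^L/2),\quad
\alpha_L(y)=\frac{A(e^Ly/2)}{A_L},\quad
\beta_L(y)=\frac{B(e^Ly/2)}{B_L}.
\]
By (\ref{asym}), the families $\alpha_L$ and $\beta_L$ are bounded. As $L\to\infty$, both tend to $y^{-s}$ with all derivatives, locally uniformly in $y$. Moreover,
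\begin{equation}
A_L/B_L\sim\mu/L,\qquad \ln B_L=-sL+O(\ln L).
\label{ratio}
\end{equation}

Suppose that $\ell(\gamma)=L+O(\eta)$, where $e^{-L}\le\eta\le1$. By (\ref{disp}), $u_\gamma=\frac12e^Ly_\gamma[1+O(\eta)]$, and the same holds after differentiation. The mean value theorem gives
\begin{equation}
\rho_\gamma=-A_L\,\alpha_L(y_\gamma)+\kappa B_L\,\Delta\left[\beta_L(y_\gamma)\right]+O\!\left(\eta B_Ly_\gamma^{-s}\right).
\label{single}
\end{equation}

\subsection{Sums over a conjugacy class}

For a primitive class $w$ define
\[
S_w\beta(x)=\sum_{\gamma\ \text{conjugate to}\ w}\beta\left(y_\gamma(x)\right).
\]
The same sum results if $\gamma$ runs over the conjugates of a fixed positive power of $w$.

We write $S_w\beta$ as an integral along the closed geodesic. Choose a smooth $\chi$, supported in $[-1,1]$, with integral $1$. For a unit tangent vector $\zeta$ of $H^3$, let $(b,t)$ be the Fermi coordinates of $x$ about the geodesic through $\zeta$, with $t=0$ at the base point of $\zeta$. Sum $\chi(t)\beta(\cosh^2b)$ over the $\Gamma$-orbit of $\zeta$, and call the result $F_{x,\beta}(\zeta)$.

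If $\beta$ lies in a bounded family, each summand and its derivatives in $x$ and $\zeta$ are $O(e^{-2sd})$, where $d$ is the distance from $x$ to the base point. So $F_{x,\beta}$ is smooth on $T^1\M$, with bounds uniform in $x$ and $\beta$. The volume element is $\sinh b\cosh b\,db\,d\varphi\,dt$, and unfolding gives
\begin{equation}
S_w\beta(x)=\int_wF_{x,\beta},\qquad
\int_{T^1\M}F_{x,\beta}\,d\nu_0=\frac\pi V\int_1^\infty\beta(y)\,dy ,
\label{unfold}
\end{equation}
where $\nu_0$ is the Liouville probability measure. The last expression does not depend on $x$.

\section{Casimir Density $\rho_C$ in Covering Universes}

\begin{theorem}
Let $\M$ be a closed orientable hyperbolic 3-manifold, and let $\mu>1$ and $\xi\ne1/4$. For a real function $f\in C^\infty(\M)$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\int_\M f\le0$.
\item[(ii)] For every $j\ge0$ and $\varepsilon>0$ there are a finite regular cover $\M'$ of $\M$ and a number $\lambda>0$ such that
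\[
\left\|\lambda\,\rho_C^{\M'}-f\right\|_j<\varepsilon .
\]
\end{enumerate}
In (ii) the systole of $\M'$ can be required to exceed any given number, and the same $\lambda$ serves for covers of arbitrarily large volume.

Furthermore, there are $c>0$ and a sequence of finite regular covers, with systoles $\sigma\to\infty$ and mean densities $\bar\rho_C$, such that
\begin{equation}
\left\|\rho_C/\bar\rho_C-1\right\|_j\le C_je^{-c\sigma}\qquad\text{for every }j.
\label{homog}
\end{equation}
\end{theorem}

The hypothesis $\xi\neq1/4$ is necessary, since for $\kappa=0$ the density (\ref{rho}) is negative at every point.

Subsections A and B construct the covers. Subsections C and D evaluate two kinds of contributions to $\rho_C$, and Subsection E combines them. Subsection F gives examples.

\subsection{Admissible geodesics}

By \cite{km,bw}, $\Gamma$ is the fundamental group of a compact nonpositively curved cube complex $X$ whose hyperplane stabilizers are infinite quasiconvex subgroups of infinite index. After a subdivision, every $\gamma\neq1$ translates a geodesic edge path in the universal cover $\widetilde X$ \cite{haglund}.

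Fix an equivariant quasi-isometry between $\widetilde X$ and $H^3$. It changes translation lengths by a bounded factor, and it carries these edge paths to within a uniform distance of the hyperbolic axes. We use it to pass between the two spaces.

Let $H_1,\dots,H_k$ represent the conjugacy classes of hyperplane stabilizers. Let $Z\subset T^1\M$ be the union of the geodesics that have a lift with both endpoints in the limit set of one $H_i$. The set $Z$ is compact, and it is invariant under the geodesic flow and under reversal. It is not all of $T^1\M$, because the limit sets have measure zero.

We call a primitive closed geodesic \emph{admissible} if it does not lie in $Z$. No nontrivial power of an admissible element stabilizes a hyperplane.

\begin{lemma}\label{adm}
(a) For some $\delta>0$, the number of inadmissible primitive closed geodesics of length at most $T$ is $O(e^{(2-\delta)T})$.

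(b) The normalized length measures of admissible geodesics are weakly dense among the flow-invariant probability measures on $T^1\M$.

(c) For every $R$ there is a constant $C$ with the following property. Let $T\ge1$, and let $w$ be admissible with $\ell(w)\le T+1$. Let $E$ be a hyperplane, or the axis of an element of length at most $T+1$ other than the axis of $w$. Then the $R$-neighborhoods of $E$ and of the axis of $w$ meet in a set of diameter at most $CT$.
\end{lemma}

\begin{proof}
(a) The convex hull of the limit set of $H_i$ lies within a bounded distance of the orbit $H_io$. An inadmissible class therefore has a representative $w$ with $|w|\le\ell(w)+C$ and with $wo$ at bounded distance from some $H_io$. A quasiconvex subgroup of infinite index has growth exponent less than that of $\Gamma$, which is $2$ \cite{dfw}. This gives the bound.

(b) Periodic measures are dense among invariant probability measures \cite{sigmund}. Given an invariant $\nu$ and a small $t>0$, the measure $(1-t)\nu+t\nu_0$ gives positive mass to the open complement of $Z$. So do all periodic measures close enough to it, and their orbits are admissible.

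(c) Let $\sigma_0$ be the systole of $\M$. Suppose first that $E$ is the axis of $w'$, and that the intersection has diameter $D$. Geodesics in $H^3$ approach each other exponentially, so the two axes stay within $\sigma_0/5$ of each other along a segment of length $D-C$. Replace $w'$ by its inverse, if necessary, so that $w$ and $w'$ translate in the same direction.

If $D-C>4(T+1)$ and $x$ is the midpoint of that segment, then $d(ww'x,w'wx)\le4\sigma_0/5$. Hence $w$ and $w'$ commute and have the same axis, which was excluded.

Now let $E$ be a hyperplane. A bounded neighborhood of $E$ contains at most $N_0$ orbits of vertices under the stabilizer of $E$, with $N_0$ independent of $E$. If the overlap is longer than a suitable multiple of $T$, then by quasiconvexity such a neighborhood contains vertices $x,wx,\dots,w^{N_0}x$. Two of them lie in the same orbit. Since $\Gamma$ acts freely, a nontrivial power of $w$ stabilizes $E$, which is impossible.
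\end{proof}

\subsection{Covers with prescribed shortest loops}

We use two results of small cancellation theory.

\emph{Cubulation criterion} (\cite{fw}, Lemma 3.4 and Theorem 3.5). Let $Y_i\to X$ be finitely many local isometries of compact nonpositively curved cube complexes. Assume that each $Y_i$ deformation retracts onto a closed combinatorial geodesic, and let $\|Y_i\|$ be the systole of $Y_i$. A \emph{piece} of $Y_i$ is the intersection of a lift $\widetilde Y_i\subset\widetilde X$ with a different lift of some $Y_{i'}$, or with the carrier of a hyperplane disjoint from $\widetilde Y_i$. Suppose that
\begin{itemize}
\item all pieces of $Y_i$, and all hyperplane carriers in $Y_i$, have diameter less than $\|Y_i\|/20$;
\item these carriers are embedded, and the complement of each hyperplane of $Y_i$ is contractible.
\end{itemize}
Then the quotient of $\Gamma$ by the normal closure of the groups $\pi_1Y_i$ is hyperbolic and acts properly and cocompactly on a CAT(0) cube complex. By Agol's theorem \cite{agol}, such a group is virtually special and hence residually finite.

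\emph{Greendlinger's lemma} (\cite{olshanskii,delzant}; the geometric form is in \cite{coulon}, Sec.~3). There is a constant $C_G$ with the following property. Let $\cR\subset\Gamma\setminus\{1\}$ be a finite union of conjugacy classes, closed under inversion, and let $D\ge1$. Suppose that $\ell(r)\ge C_GD$ for all $r\in\cR$. Suppose also that, for $r,r'\in\cR$ with $r'\ne r^{\pm1}$, the $1$-neighborhoods of the two axes meet in a set of diameter at most $D$. Then for every $x\in H^3$ and every $g\neq1$ in the subgroup generated by $\cR$, there is $r\in\cR$ such that the projections of $x$ and $gx$ on the axis of $r$ are at least $0.9\,\ell(r)$ apart.

\begin{lemma}\label{cover}
There are an integer $n\ge10$ and a number $T_0$ such that the following holds for $T\ge T_0$. Let $\cW$ be a set of admissible classes of length at most $T+1$, closed under inversion. Choose integers $n_w=n_{w^{-1}}$ with $n_w\ell(w)\ge(n-1)T$, and let $\cR$ be the set of all conjugates of the elements $w^{n_w}$, $w\in\cW$.

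Then there are normal subgroups $\Gamma'\supset\cR$ of arbitrarily large finite index in $\Gamma$ such that $H^3/\Gamma'$ has systole at least $nT/2$ and
\begin{equation}
\sum_{g\in\Gamma'\setminus(\cR\cup\{1\})}e^{-s|g|}\le e^{-s(n+2)T}.
\label{rest}
\end{equation}
\end{lemma}

\begin{proof}
Let $N$ be the normal subgroup generated by $\cR$. The constants $C$ in this proof do not depend on $n$, $T$ or $\cW$.

\emph{Step 1: $\Gamma/N$ is residually finite.} For each pair $w^{\pm1}$ in $\cW$, choose a representative $w$ and a geodesic edge path that it translates. Let $\widetilde Y_w$ be the cubical convex hull of this path. The hull is invariant under $w$ and lies within a uniform distance of the path \cite{hull}. Thus $Y_w=\widetilde Y_w/\langle w^{n_w}\rangle$ is compact and maps to $X$ by a local isometry. It is aspherical, so it deformation retracts onto the image of the path. Its systole is at least $(n-1)T/C$.

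The stabilizer of the axis of $w$ is $\langle w\rangle$, so different lifts have different hyperbolic axes. By Lemma \ref{adm}(c), all pieces have diameter at most $CT$, and so do all hyperplane carriers in $\widetilde Y_w$. For $n$ large this is less than $\|Y_w\|/20$. In particular the translates of a carrier under $\langle w^{n_w}\rangle$ are disjoint, and the carrier embeds in $Y_w$.

A hyperplane $U$ of $\widetilde Y_w$ crosses the edge path exactly once. The complement of its image in $Y_w$ is therefore homeomorphic to the region of $\widetilde Y_w$ between $U$ and $w^{n_w}U$. This region is convex, hence contractible. The cubulation criterion applies.

\emph{Step 2: shortening an element of $N$.} By Lemma \ref{adm}(c), Greendlinger's lemma applies with $D=CT$ once $n$ is large. Let $g\in N\setminus\{1\}$, and let $r$ be the element that it provides for $x=o$. Let $p$ and $p'$ be the projections of $o$ and $go$ on the axis of $r$, and put $e=d(p,p')\ge0.9\,\ell(r)$. Replace $r$ by $r^{-1}$, if necessary, so that $r$ translates from $p$ toward $p'$. Put $g'=r^{-1}g\in N$.

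Let $b$ be the distance from the axis of $r$ to the segment $[o,g'o]$. Thinness of triangles gives the first and third of the following inequalities, and the triangle inequality gives the second:
\begin{align*}
|g|&\ge d(o,p)+e+d(p',go)-C,\\
d(p,g'o)&\le|e-\ell(r)|+d(p',go),\\
d(o,p)+d(p,g'o)&\ge|g'|+2b-C .
\end{align*}
Since $e-|e-\ell(r)|\ge0.8\,\ell(r)$, we obtain
\begin{equation}
|g|\ge|g'|+2b+0.8(n-1)T-C .
\label{short}
\end{equation}
The constants do not depend on $o$. Taking $o$ on the axis of $g$ shows that $\ell(g)\ge nT/2$ for $T$ large.

\emph{Step 3: counting.} Choose one such $r$ for each $g\in N\setminus\{1\}$. By (\ref{short}), iteration of $g\mapsto g'$ reaches the identity. Let $\Sigma_k$ be the sum of $e^{-s|g|}$ over those $g$ with $|g|\le T^2$ that need exactly $k$ steps, so that $\Sigma_0=1$.

The primitive closed geodesics of length at most $T+1$ have total length $O(e^{2T})$. Hence any unit ball of $H^3$ meets $O(e^{2T})$ of their lifts. The $b$-neighborhood of a segment of length at most $T^2$ is covered by $O(T^2e^{2b})$ unit balls. Since $s>1$, it follows that for fixed $g'$ with $|g'|\le T^2$,
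\[
\sum_{r\in\cR}e^{-2sb(r)}\le CT^2e^{2T}.
\]
The pair $(g',r)$ determines $g$, so (\ref{short}) gives
\[
\Sigma_k\le q\,\Sigma_{k-1},\qquad q=CT^2e^{2T-0.8s(n-1)T}.
\]

An element that needs only one step belongs to $\cR$. For $T$ large, therefore,
\[
\sum_{g\in N\setminus(\cR\cup\{1\})}e^{-s|g|}\le2q^2+Ce^{-(s-2)T^2},
\]
where the last term accounts for all $g$ with $|g|>T^2$. For $s>2$ and $n\ge10$ we have $4-1.6s(n-1)\le-s(n+2.4)$. The right side is thus at most $\frac12e^{-s(n+2)T}$ for $T$ large.

\emph{Step 4: finite index.} Fix an inadmissible primitive element $z$, and take $T_0\ge\ell(z)$. Suppose that a nontrivial power of $z$ lies in $N$. Greendlinger's lemma, with $x$ on the axis of $z$, then produces an overlap of length at least $0.9(n-1)T-C$ between that axis and an admissible one. For $n$ large this contradicts Lemma \ref{adm}(c). Hence $\Gamma/N$ is infinite.

By Step 1, $N$ is the intersection of a decreasing sequence of normal subgroups of finite index, and the indices tend to infinity. The series $\sum_\Gamma e^{-s|g|}$ converges, and only finitely many conjugacy classes have length less than $nT/2$. All sufficiently late members of the sequence therefore have the stated properties.
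\end{proof}

By (\ref{decay}) and (\ref{rest}), the covers of Lemma \ref{cover} satisfy
\begin{equation}
\rho_C^{\M'}=\sum_{\gamma\in\cR}\rho_\gamma+O\!\left(e^{-s(n+2)T}\right).
\label{main}
\end{equation}
From now on $n$ is fixed.

\subsection{One geodesic: an arbitrary fluctuation}

Let $v$ be a primitive class and let $L'=p\,\ell(v)$, where $p$ is a large integer. We sum (\ref{single}), with $L=L'$ and $\eta=e^{-L'}$, over the conjugates of $v^p$ and $v^{-p}$. These are two distinct classes, because $\Gamma$ is torsion free and preserves orientation. By (\ref{ratio}) and dominated convergence, as $p\to\infty$,
\begin{equation}
\sum_{\gamma\sim v^{\pm p}}\rho_\gamma=B_{L'}\left[2\kappa\,\Delta S_v(y^{-s})+o(1)\right].
\label{one}
\end{equation}

\begin{lemma}\label{dense}
The functions $\lambda\,\Delta S_v(y^{-s})$, with $\lambda>0$ and $v$ admissible, are $C^\infty$-dense among the smooth functions of mean zero on $\M$.
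\end{lemma}

\begin{proof}
Let $P$ be the operator on $\M$ with the smooth symmetric kernel
\[
P(x,x')=\sum_{\gamma\in\Gamma}\left[\cosh d(x,\gamma x')\right]^{-2s}.
\]
For a measure $\nu$ on $T^1\M$, write $P\nu$ for $P$ applied to the projection of $\nu$ to $\M$. The map $\nu\mapsto P\nu$ is continuous from the weak topology on probability measures to $C^\infty(\M)$.

The point with Fermi coordinates $(b,0)$ is at distance $d$ from the point $t$ of the axis, where $\cosh d=\cosh b\cosh t$. Integration over $t$ shows that $S_v(y^{-s})$ is a positive multiple of $P\nu_v$, where $\nu_v$ is the normalized length measure of $v$. By Lemma \ref{adm}(b), it suffices to prove that the convex cone
\[
\left\{\Delta P\nu:\ \nu\ \text{a finite, positive, flow-invariant measure}\right\}
\]
is dense among the functions of mean zero.

Suppose that it is not. The Hahn--Banach theorem then gives a nonconstant real distribution $\Theta$ on $\M$ that is nonnegative on the cone. The function $\psi=P\Delta\Theta$ is smooth. It has mean zero, because $P$ commutes with $\Delta$. Its integral along every closed geodesic is nonnegative.

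By the positive Liv\v sic theorem \cite{lt}, a H\"older function with nonnegative integrals over all closed orbits of an Anosov flow is bounded below by a continuous derivative $\dot G$ along the flow. So $\psi-\dot G\ge0$ on $T^1\M$. This continuous function has zero Liouville integral, and therefore it vanishes. Thus $\psi$ integrates to zero along every closed geodesic. On a closed negatively curved manifold, a smooth function with this property is zero \cite{xray}. Hence $\psi=0$.

It remains to see that $P$ is injective. Consider an eigenfunction of $-\Delta$ with eigenvalue $1+k^2$, where $k$ is real or $k\in i[0,1]$. On it, $P$ acts as multiplication by
\[
4\pi\int_0^\infty\frac{\sin kt}{k}\,\frac{\sinh t\,dt}{\cosh^{2s}t}
=\frac{4\pi}{2s-1}\int_0^\infty\frac{\cos kt\,dt}{\cosh^{2s-1}t}
=2^{2s-1}\pi\,\frac{\Gamma_E\!\left(s-\frac12+\frac{ik}2\right)\Gamma_E\!\left(s-\frac12-\frac{ik}2\right)}{\Gamma_E(2s)},
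\]
where $\Gamma_E$ is Euler's gamma function. This never vanishes. So $\Delta\Theta=0$ and $\Theta$ is constant, a contradiction.
\end{proof}

\subsection{Many geodesics: a uniform background}

A fixed geodesic contributes, in the limit (\ref{one}), only a function of mean zero. The reason is that the term $A_L$, which carries the total energy, is smaller than the Laplacian term by a factor of order $1/L$. To obtain a constant background we must cancel the Laplacian term to relative accuracy $o(1/L)$.

We use the effective equidistribution theorem of Margulis, Mohammadi and Oh \cite{mmo}. For some $\delta>0$ and every smooth $F$ on $T^1\M$,
\begin{equation}
\sum_{\ell(w)\le T}\int_wF=\tfrac12e^{2T}\int F\,d\nu_0+O\!\left(e^{(2-\delta)T}\right).
\label{equi}
\end{equation}
The sum is over oriented primitive closed geodesics, and the implied constant is controlled by a fixed Sobolev norm of $F$. By Lemma \ref{adm}(a), after decreasing $\delta$ we may assume that $\delta<1$ and that (\ref{equi}) also holds for the sum over admissible geodesics.

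Put
\[
\eta=e^{-\delta T/2},\qquad L=nT,\qquad \Lambda=\tfrac12\left(e^{2(T+\eta)}-e^{2T}\right).
\]
Let $\cW_T$ be the set of admissible classes with $T<\ell(w)\le T+\eta$, and let $\cR_T$ be the set of conjugates of their $n$th powers.

\begin{lemma}\label{background}
There is a continuous positive function $h(T)$ such that, as $T\to\infty$,
\begin{equation}
\sum_{\gamma\in\cR_T}\rho_\gamma=-h(T)\left[1+O(T\eta)\right],\qquad
\ln h(T)=-\left(sn-2+\tfrac\delta2\right)T+O(\ln T).
\label{many}
\end{equation}
\end{lemma}

\begin{proof}
Apply (\ref{equi}) at $T+\eta$ and at $T$ to $F_{x,\beta}$ and to its derivatives in $x$. Since $\Lambda\sim\eta e^{2T}$, the error $e^{(2-\delta)T}$ is $O(\eta\Lambda)$. By (\ref{unfold}), uniformly for $\beta$ in a bounded family,
\begin{equation}
\sum_{w\in\cW_T}S_w\beta=\Lambda\left[\frac\pi V\int_1^\infty\beta\,dy+O(\eta)\right].
\label{window}
\end{equation}

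Every $\gamma\in\cR_T$ has length $L+O(\eta)$, so we may sum (\ref{single}) over $\cR_T$. We use (\ref{window}) for $\beta=\alpha_L$, $\beta_L$ and $y^{-s}$. The main term of (\ref{window}) is constant in $x$ and is annihilated by $\Delta$. Therefore
\[
\sum_{\gamma\in\cR_T}\rho_\gamma=-h(T)+O(\eta\Lambda B_L),\qquad
h(T)=\frac\pi V\,\Lambda A_L\int_1^\infty\alpha_L\,dy .
\]
The last integral tends to $1/\mu$. Both assertions now follow from (\ref{ratio}).
\end{proof}

\subsection{Proof of the theorem}

That (ii) implies (i) follows from (\ref{negative}).

For the converse we may subtract a small constant from $f$, and so assume that $f=f_0-c_0$, where $c_0>0$ and $f_0$ has mean zero. Since $\kappa\ne0$, Lemma \ref{dense} provides an admissible $v$ and a number $\lambda_0>0$ with
\begin{equation}
\left\|2\lambda_0\kappa\,\Delta S_v(y^{-s})-f_0\right\|_j<\varepsilon/2 .
\label{choice}
\end{equation}

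Let $p$ be large and $L'=p\,\ell(v)$. The function $h$ is continuous and tends to zero, so we can choose $T=T(p)$ with
\[
\lambda_0\,h(T)=c_0B_{L'} ,
\]
and $T\to\infty$ as $p\to\infty$. Taking logarithms and using (\ref{ratio}) and (\ref{many}), we find
\[
L'=\left(n-\frac{2-\delta/2}{s}\right)T+O(\ln T).
\]
Since $s>2$, this gives $L'\ge(n-1)T$ for $p$ large.

Lemma \ref{cover} therefore applies to $\cW=\cW_T\cup\{v,v^{-1}\}$, with exponent $n$ on $\cW_T$ and exponent $p$ on $v^{\pm1}$. Let $\M'$ be any of the covers that it provides, and put $\lambda=\lambda_0/B_{L'}=c_0/h(T)$. By (\ref{many}), $\lambda\,e^{-s(n+2)T}\to0$. Equations (\ref{main}), (\ref{one}) and (\ref{many}) now give
\[
\lambda\,\rho_C^{\M'}=2\lambda_0\kappa\,\Delta S_v(y^{-s})-c_0+o(1)\qquad(p\to\infty),
\]
uniformly in the choice of $\M'$. Together with (\ref{choice}), this proves (ii). The systole is at least $nT/2$, which tends to infinity. For fixed $p$, and hence fixed $\lambda$, the degree of the cover is arbitrarily large.

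Finally, apply Lemma \ref{cover} to $\cW_T$ alone. By (\ref{main}) and (\ref{many}),
\[
\rho_C^{\M'}=-h(T)\left[1+O\!\left(Te^{-\delta T/2}\right)\right].
\]
The systole of $\M'$ lies between $nT/2$ and $n(T+1)$. This proves (\ref{homog}) for any positive $c<\delta/2n$. \hfill$\square$

\subsection{Weeks, Thurston, Best and Seifert--Weber manifolds}

The theorem applies to each of these manifolds with the parameters $\xi=1/6$, $m=0.4$, $a=10$ of \cite{mfo2}. The density was plotted there on a sphere of radius $0.390\ldots a$, which lies inside each fundamental polyhedron. Every smooth function on that sphere extends to a smooth function of negative mean on $\M$. Each of the four manifolds therefore has finite regular covers of the following kinds.

\begin{enumerate}
\item On that sphere, $\rho_C$ is proportional, to any desired accuracy, to any prescribed function. For every $l$, for example, an arbitrarily large fraction of the angular power can lie in the $l$th multipole.
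\item $\rho_C$ is negative everywhere, and the ratio of its maximum to its minimum is arbitrarily close to $1$.
\item $\rho_C$ is positive outside a set of arbitrarily small relative volume, although the total energy is negative. Here we take $f=1$ outside a small ball, and $f$ sufficiently negative inside it.
\end{enumerate}

The size of the region is not a restriction. Given a ball of any radius in $H^3$, we first pass to a cover in which it embeds and then apply the theorem to that cover. Every smooth function on the closed ball, of either sign, is thus a $C^\infty$ limit of rescaled Casimir densities of closed hyperbolic universes.

\section{Conclusions}

We have characterized the limiting shapes of the Casimir energy density on the finite regular covers of an arbitrary closed orientable hyperbolic 3-manifold. For $\mu>1$ and $\xi\ne1/4$ they are exactly the smooth functions with nonpositive mean. The range includes minimal coupling with any $m>0$, and conformal coupling with any $ma>1$.

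The low multipoles found in \cite{mfo2} are therefore a feature of the manifolds studied there, and not of compact hyperbolic topology in general. The relative inhomogeneity has no positive lower bound, and it can be exponentially small in the systole. Nor does large volume force the effect to vanish: in the theorem the pattern and its amplitude stay fixed, within the chosen accuracy, while the volume grows without bound.

The result concerns shape and not size. The amplitude $1/\lambda$ is not prescribed, and in our construction it is exponentially small in the systole. The proof gives no bound on the degree of the cover, because residual finiteness is used without an estimate. It remains open how large a universe must be to realize a given pattern with a given accuracy.

\end{document}
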